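\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{defs}{Definition}

\title{The Energy Cost of Asynchronous Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a transmitter that sends one of $M$ messages at a time uniformly distributed over a window of length $A$. The receiver does not know this time and must decide within a delay $d$ of it. No channel law is prescribed. The signal may travel through any quantum medium, provided that the link is one-way and that the idle medium is in equilibrium at a temperature $\Theta\geq 0$. We ask for the least energy that such a link needs.

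The first result answers this question exactly, to first order. As $L=\ln M+\ln(1+A/d)$ grows, the minimum energy for reliable communication within the deadline $d$ is
\[
(1+o(1))\,L\;\frac{k_B\Theta}{1-e^{-2\pi k_B\Theta d/\hbar}}\,.
\]
The converse is strong, and it uses only causality and equilibrium. The limit is approached with coherent pulses and photon counting on $O(L)$ optical lines.

The second result concerns the expected reaction delay. The same converse holds, and it is tight at zero temperature. There, with energy $E$, the boundary of the achievable pairs of rate $R$ and asynchronism exponent $\alpha$, both per unit of expected delay, is the line $R+\alpha=2\pi E/\hbar$.

As an application, Shannon's minimum energy per bit, its known extension to strong asynchronism, and a Bremermann--Bekenstein bound with a sharp constant all appear as limits of one formula.
\end{abstract}

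\begin{IEEEkeywords}
Asynchronous communication, Bekenstein bound, energy per bit, quantum limits, quickest detection, sparse communication, stopping times, strong converse
\end{IEEEkeywords}

\section{Introduction}\label{intro}

Information theory usually lets the receiver know when a transmission begins. A sensor that reports a rare event cannot count on this. Its signal must stand out from a long stretch of noise, it must do so quickly, and the energy available for it is small. Tchamkerten, Chandar, and Wornell \cite{TCW} introduced a model for this situation, in which the time uncertainty may be exponentially larger than the codeword. They found the largest asynchronism that a discrete memoryless channel can tolerate, and asked how it trades against rate, delay, and signal energy.

Much has been learned since. Bounds on the rate defined by the expected delay were given in \cite{TCW2}; they do not meet in general. Under a deadline, the capacity and the capacity per unit cost are known \cite{CTT,Pol}. These results start from a given channel law, so they leave open how much could be gained with a better medium or a better receiver. That question has its own history in the synchronized setting. Shannon's limit of $k_B\Theta$ per nat \cite{Sha} vanishes with the temperature. Bremermann \cite{Bre} and Bekenstein \cite{Bek} argued that quantum mechanics then imposes another limit, a rate of order $E/\hbar$ for a signal of energy $E$. The meaning and scope of that limit have long been debated (see \cite{BS,Lan,Bou,HW}).

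In this paper we keep the communication problem of \cite{TCW} and drop the channel law. We assume only that the link is causal and one-way, and that it is in equilibrium when idle. Our first result is the exact asymptotic minimum energy, over all such links, for a given message size, asynchronism level, deadline, and temperature. Our second result shows that at zero temperature the answer is the same for the expected delay used in \cite{TCW}. This gives the whole tradeoff between rate and asynchronism in that case.

Section \ref{pform} describes the model and relates it to the entropy bounds of quantum field theory. Section \ref{result} states the results, Section \ref{analysis} proves them, and Section \ref{concl} lists what remains open. We use \cite{BR} for standard facts on equilibrium states and Gaussian fields. Outside the examples we set $\hbar=1$, and we write $\beta=1/(k_B\Theta)\in(0,\infty]$.

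\section{Problem formulation and background}\label{pform}

A \emph{medium} consists of a von Neumann algebra $\Ob$ of observables on a Hilbert space, a self-adjoint operator $H$, and a unit vector $\Omega$ with $H\Omega=0$. Time evolution is $\sigma_t(X)=e^{itH}Xe^{-itH}$, and it maps $\Ob$ onto itself. The idle state $\omega(X)=\langle\Omega,X\Omega\rangle$ plays the role of the noise symbol $\star$ of \cite{TCW}. We make two assumptions.

\emph{Equilibrium.} If $\beta=\infty$, then $\Omega$ is a ground state, that is, $H\geq0$. If $\beta<\infty$, then $\omega$ is a thermal (KMS) state in its standard representation. This means that $\Omega$ is cyclic and separating for $\Ob$, with modular operator $e^{-\beta H}$. We use only the following consequence \cite[Sections 2.5 and 5.3]{BR}. There is an antiunitary involution $J$ such that $J\Ob J$ commutes with $\Ob$ and
\begin{align}\label{kms}
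e^{-\beta H/2}X\Omega=JX^*J\,\Omega\qquad\text{for all }X\in\Ob .
\end{align}
For a finite system with Hamiltonian $H_0$, the vector $\Omega$ purifies the Gibbs state and $H=H_0\otimes1-1\otimes H_0$.

\emph{Causality.} The observables available to the receiver up to time $t$ form a von Neumann algebra $\Rc_t=\sigma_t(\Rc_0)\subset\Ob$, which increases with $t$. An operation that the transmitter begins at time $t$ commutes with $\Rc_t$.

There are $M\geq2$ equally likely messages. The codeword for message $m$ is a unitary $V_m\in\Ob$ that commutes with $\Rc_0$. Transmission begins at a time $\nu$, independent of the message and uniform on $[0,A]$, and puts the medium in the state $\sigma_\nu(V_m)\Omega$. The case $A=0$ is the synchronized one. The \emph{work} $W$ spent on message $m$ is the random variable whose law is the spectral measure of $H$ in the vector $V_m\Omega$.\footnote{For a finite system, $W$ is the difference between energy measurements made after and before the transmission, and its mean is the increase in mean energy \cite{TLH}.} The \emph{energy} of the code is $E=\ex W$, averaged over messages. For $\beta<\infty$, equation \eqref{kms} gives $\ex e^{-\beta W}=1$. Since the negative part of $W$ is at most $e^{-\beta W}/\beta$, we have for every $\beta$
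\begin{align}\label{neg}
E\geq \ex W^+-1/\beta .
\end{align}

The decoder stops at a time $\tau$ and declares a message. It is described by positive operators $F_m(t)\in\Rc_t$, nondecreasing in $t$, with $\sum_mF_m(t)\leq1$. The expectation of $F_m(t)$ is the probability that the decoder has stopped by time $t$ and declared $m$. This covers any sequence of measurements, with any quantum memory and any back-action. We write $\E$ for the event that the sent message is not declared. We write $\Ss_t$ for the event that it is declared at a time in $(\nu,\nu+t]$.

The size of the task is measured by
\[
L=\ln M+\ln(1+A/d).
\]
The second term is the information needed to locate $\nu$ to within $d$.

\begin{defs}\label{strategy}
Fix $\beta$, a delay $d>0$, and a sequence of pairs $(M,A)$ along which $L\to\infty$. A \emph{coding strategy} assigns to each pair a medium at inverse temperature $\beta$, a codebook, and a decoder. It is \emph{reliable} if $\pr(\E)\to0$. It \emph{meets the deadline} $d$ if $\pr(\tau>\nu+d)\to0$. It has \emph{mean delay} $d$ if $\ex(\tau-\nu)^+\leq d$ for all large $L$.
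\end{defs}

\begin{defs}\label{cost}
The \emph{energy per nat} $\mathsf{e}(d)$ is the infimum of $\limsup E/L$ over reliable strategies that meet the deadline $d$. The quantity $\bar{\mathsf{e}}(d)$ is the same infimum over reliable strategies with mean delay $d$.
\end{defs}

Let us comment on the model. Nothing is assumed about bandwidth, the number of antennas or particle species, interactions, or the length of the codewords. The transmitter's auxiliary systems and heat baths are part of the medium, so they start in equilibrium. At zero temperature they may have degenerate ground states, and these may be entangled with the receiver. Any fixed propagation time is absorbed in the definition of $\Rc_0$, so $d$ is the delay beyond the time of flight.

Commutation says both that the transmitter cannot change the receiver's past and that the receiver cannot signal back. As in \cite{TCW}, there is thus no feedback. We count the energy put into the signal, whether or not the receiver later recovers it (compare \cite{Lan}). The mean delay is the criterion of \cite{TCW}. The deadline was proposed in the concluding section of that paper and adopted in \cite{CTT}.

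The closest earlier results are entropy bounds in quantum field theory. Building on Casini's form of the Bekenstein bound \cite{Cas}, Bousso \cite{Bou} bounded the Holevo information collected by detectors that operate for a time $\Delta t$. His bound is of order $E\Delta t$ for signals that are classical in a suitable sense. He also identified the mechanism, which is that the vacuum produces false detections. Hayden and Wang \cite{HW} bounded the capacities of the Unruh channel, and of general channels whose encoder and decoder are both confined. Longo \cite{Lon} proved that a state localized in a region of width $2r$ has relative entropy at most $2\pi rE$ with respect to the vacuum. Falcone and Conti \cite{FC} bounded the efficiency of a local detector in terms of its dark counts. Quickest detection for sequences of independent quantum systems was treated in \cite{FHC}.

To our knowledge, none of these works gives a coding theorem with matching bounds for energy against delay. The function $\beta_t$ below is known from the modular flow of a thermal state on a half-line \cite{BY}. A relative entropy version of our converse is suggested by the convexity theorem of Ceyhan and Faulkner \cite{CF}. We use neither result. We need the whole distribution of $W$, and we obtain it directly by analytic continuation, in the spirit of the chaos bound of \cite{MSS}.

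\section{Results}\label{result}

For $t>0$ define
\begin{align}\label{betat}
\beta_t=\beta\big(1-e^{-2\pi t/\beta}\big),\qquad\text{with }\beta_t=2\pi t\text{ if }\beta=\infty .
\end{align}
Our first result says that a receiver who must answer within time $d$ faces the inverse temperature $\beta_d$ in place of $\beta$.

\begin{thm}\label{main}
For every $\beta\in(0,\infty]$, every $d>0$, and every sequence $(M,A)$ with $L\to\infty$,
\[
\mathsf{e}(d)=1/\beta_d .
\]
Furthermore, for every $\eta>0$ the following hold.
\begin{itemize}
\item[a.] If $\pr\big(W>(1-\eta)L/\beta_d\big)\to0$, then $\pr(\Ss_d)\to0$, whatever the medium and the code.
\item[b.] There is a reliable strategy that meets the deadline $d$, has $E\leq(1+\eta)L/\beta_d$ for large $L$, and uses coherent pulses on $O(L)$ optical lines.
\end{itemize}
\end{thm}

Optical lines are defined in Section \ref{coding}. Part a is a strong converse. It follows from Proposition \ref{converse}, which is nonasymptotic and whose constants do not depend on the medium.

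The theorem shows that a nat of timing uncertainty costs exactly as much as a nat of message. For fixed $M$ it identifies the largest asynchronism that energy $E$ can overcome, namely $\ln(A/d)\sim\beta_dE$. This is the counterpart of the synchronization threshold of \cite{TCW}. At zero temperature the model allows shared entanglement and the strategy of part b uses none. Entanglement therefore does not lower the energy per nat.

\subsection*{Example: the Gaussian channel and the vacuum}
In ordinary units, with $d_0=\hbar/(2\pi k_B\Theta)$, the theorem reads
\[
E\sim\frac{k_B\Theta}{1-e^{-d/d_0}}\,\big(\ln M+\ln(1+A/d)\big).
\]
For $d\gg d_0$ the first factor is $k_B\Theta$. With $A=0$ this is Shannon's limit for white Gaussian noise of density $N_0=k_B\Theta$. With exponentially large $A$ it is the asynchronous energy per bit found for that channel in \cite{CTT}. Hence no nonlinear medium, nonclassical signal, or quantum receiver improves on the Gaussian limit at the same temperature.

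For $d\ll d_0$ the first factor is $\hbar/(2\pi d)$, and further cooling gains nothing. With $A=0$ we obtain $\ln M/d\sim2\pi E/\hbar$. This has the form proposed by Bremermann and Bekenstein, with a constant that is attained for the delay as defined here. The crossover time $d_0$ is about $4$ fs at $300$ K and about $60$ ps at $20$ mK.\hfill$\square$

\medskip
The mean delay is more demanding, since a missed codeword costs a delay of order $A$. Let $\rho=\limsup\,\ln(1+A/d)/L$, which lies in $[0,1]$.

\begin{thm}\label{mean}
There is an absolute constant $C$ such that, in the setting of Theorem \ref{main},
\[
\frac1{\beta_d}\leq\bar{\mathsf{e}}(d)\leq\frac1{\beta_d}+\frac{C\rho}{\beta}\,.
\]
In particular, $\bar{\mathsf{e}}(d)=1/\beta_d$ at zero temperature, and at every temperature if $\rho=0$.
\end{thm}

As in \cite{TCW}, define the rate as $\ln M$ divided by the mean delay. Since there is no block length here, we normalize the asynchronism exponent by the delay too.

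\begin{cor}
Let $\beta=\infty$ and fix $E>0$, $R>0$, and $\alpha\geq0$. Let $d\to\infty$ with $M=\lceil e^{Rd}\rceil$ and $A=e^{\alpha d}$. Vanishing error probability with energy at most $E$ and $\ex(\tau-\nu)^+\leq d$ is possible if $R+\alpha<2\pi E$, and impossible if $R+\alpha>2\pi E$.
\end{cor}
\begin{proof}[Proof of the Corollary]
Replacing $H$ by $dH$ changes the unit of time and preserves the assumptions when $\beta=\infty$. It turns the parameters $(A,d,E)$ into $(A/d,1,Ed)$. We have $L=(R+\alpha+o(1))d$, and Theorem \ref{mean} gives $\bar{\mathsf{e}}(1)=1/(2\pi)$ along every subsequence.
\end{proof}

\subsection{Coding for asynchronous media}\label{coding}

An \emph{optical line} is one transverse mode and polarization of a lossless one-way waveguide. Its observables are generated by the unitaries $e^{i\Phi(f)}$, where $\Phi$ is linear in the real waveform $f\in C_c^\infty(\RR)$ and
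\[
[\Phi(f),\Phi(g)]=i\int fg' .
\]
Time evolution translates waveforms, $\sigma_t(\Phi(f))=\Phi(f(\cdot-t))$. The algebra $\Rc_t$ is generated by the waveforms supported in $(-\infty,t)$. The idle state is the centered Gaussian state with
\begin{align}\label{twopoint}
\omega\big(\Phi(f)^*\Phi(g)\big)=\frac1{2\pi}\int_\RR\frac{k}{1-e^{-\beta k}}\,\overline{\hat f(k)}\,\hat g(k)\,dk ,
\end{align}
where $\hat f(k)=\int f(t)e^{ikt}dt$ and $\Phi$ is extended linearly to complex waveforms. For $\beta=\infty$ the weight in \eqref{twopoint} is $k^+$. This is the standard equilibrium state of a free Bose field \cite[Section 5.2]{BR}. A line, and any finite tensor product of lines, is a medium. For real $f$, the variance of $\Phi(f)$ is
\[
q_\beta(f)=\frac1{2\pi}\int_0^\infty k\coth(\beta k/2)\,|\hat f(k)|^2\,dk .
\]

A \emph{pulse} is a codeword $V=e^{i\Phi(f)}$ with $f$ real and supported in $(0,\infty)$. Its work has characteristic function
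\[
\omega\big(V^*\sigma_t(V)\big)=\exp\Big[\frac1{2\pi}\int_\RR(e^{ikt}-1)\frac{k\,|\hat f(k)|^2}{1-e^{-\beta k}}\,dk\Big].
\]
Hence
\begin{align}\label{work}
\ex W=\tfrac12\int f'^2 ,
\end{align}
and the variance of $W$ is finite and scales as the square of the amplitude.

The transmitter sends short pulses as soon as the message arrives. One line carries a pulse that announces the transmission. The message selects which of the other lines carry a pulse.

The receiver uses nearly all of the allowed delay. At any instant, the past of a line looks like a whole line at temperature one, provided that time is read on a suitable clock. On this clock, energy that arrived a time $t$ ago is weighted by $\beta_t$. The receiver counts photons in a mode defined by this clock, so that a pulse of energy $E$ and age $t$ can be told from noise with false-alarm probability about $e^{-\beta_tE}$. The tests made at different instants do not commute, and Lemma \ref{scan} combines them into a stopping rule.

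\subsection{Mean delay at positive temperature}\label{gap}

To control the mean delay we add one slow pulse, which the receiver misses with probability $o(d/A)$. At zero temperature its energy can be made negligible by stretching it in time. At positive temperature it must stand out from thermal noise, and this costs the term $C\rho/\beta$ in Theorem \ref{mean}. We do not determine $\bar{\mathsf{e}}(d)$ when both the temperature and $\rho$ are positive. The need for an exponentially small miss probability is also what makes the problem difficult for discrete memoryless channels \cite{TCW,TCW2}.

\section{Analysis}\label{analysis}

We first prove the converse and then analyze the scheme of Section \ref{coding}. The two theorems are deduced at the end of the section.

\begin{prop}[Converse]\label{converse}
For $t>0$ let $L_t=\ln M+\ln(1+A/t)$. For every medium, every code, and every $\eta\in(0,1/2)$,
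\[
\pr(\Ss_t)\leq\pr\big(W>(1-2\eta)L_t/\beta_t\big)+8e^{-\eta^2L_t/2000}.
\]
\end{prop}

The proof rests on the following lemma. It says that a test which rarely fires on noise cannot respond to the low-energy part of a recent signal.

\begin{lem}\label{key}
Let $V\in\Ob$ be a unitary that commutes with $\Rc_0$, let $\psi=V\Omega$, and let $W$ be its work. Let $t,\ell>0$, and let $P\in\Rc_t$ satisfy $0\leq P\leq1$ and $\omega(P)\leq e^{-\ell}$. Then, for every $\eta\in(0,1)$,
\[
\langle\psi,P\psi\rangle\leq\pr\big(W>(1-\eta)\ell/\beta_t\big)+6e^{-\eta^2\ell/1000}.
\]
\end{lem}

\begin{proof}
Put $X=P^{1/2}$ and $\kappa=\ell/2\pi$. We may assume $\eta^2\kappa\geq144$, since otherwise the last term exceeds one. Consider
\[
G(z)=Xe^{-izH}\psi\qquad\text{on the strip }-\beta/2\leq\im z\leq0 ,
\]
which is the lower half-plane when $\beta=\infty$. For $0\leq y\leq\beta/2$ we have $\|e^{-yH}\psi\|^2=\ex e^{-2yW}\leq1$. This follows from $\ex e^{-\beta W}=1$ and Jensen's inequality, or from $H\geq0$. So $G$ is continuous on the strip, holomorphic inside, and $\|G\|\leq1$.

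\emph{Step 1: $G$ is small on part of the boundary.} For real $s\leq-t$ we have $e^{-isH}\psi=\sigma_{-s}(V)\Omega$, and $\sigma_{-s}(V)$ commutes with $\Rc_{-s}\supset\Rc_t$. Hence $\|G(s)\|=\|X\Omega\|\leq e^{-\ell/2}$.

If $\beta<\infty$, then \eqref{kms} gives, for every real $s$,
\[
G(s-i\beta/2)=X\,e^{-isH}JV^*Je^{isH}\,\Omega .
\]
The operator between $X$ and $\Omega$ is a unitary that commutes with $\Ob$. So $\|G\|\leq e^{-\ell/2}$ on the whole lower boundary as well.

\emph{Step 2: the maximum principle.} Let $u=2\pi z/\beta_t$ and $\lambda=\beta_t/\beta\in[0,1)$, and define
\[
\zeta=1+\frac{e^{\lambda u}-1}{\lambda}=\frac{e^{2\pi z/\beta}-e^{-2\pi t/\beta}}{\lambda}\,.
\]
When $\beta=\infty$, set $\zeta=1+u=1+z/t$. Inside the strip, $\arg\zeta\in(-\pi,0)$. On the boundary, $\arg\zeta=0$ for real $z>-t$. Apart from the point $z=-t$, the rest of the boundary is covered by Step 1, and there $\arg\zeta=-\pi$.

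We have $|\zeta^{i\kappa}|=e^{-\kappa\arg\zeta}\leq e^{\ell/2}$. So the holomorphic function $\zeta^{i\kappa}G$ is bounded, and its norm is at most one at every boundary point other than $-t$. The Phragm\'en--Lindel\"of principle, applied to its inner product with each unit vector, gives
\begin{align}\label{pl}
\|G(z)\|\leq e^{\kappa\arg\zeta}.
\end{align}

For $|u|\leq1/4$ we have $|\zeta-1-u|\leq|u|^2$ and $|\zeta-1|\leq\frac54|u|$. Hence $|\ln\zeta-u|\leq|u|^2+|\zeta-1|^2\leq3|u|^2$. For $|u|>1/4$ we have $\im u+4|u|^2>0$, and we use $\|G\|\leq1$. Write $Z=\beta_tH/2\pi$, so that $zH=uZ$. In both cases we obtain
\begin{align}\label{quad}
\|Xe^{-iuZ}\psi\|\leq\exp\big[\kappa\im u+4\kappa|u|^2\big].
\end{align}
This holds on the whole strip, and in particular for $-\pi\leq\im u\leq0$.

\emph{Step 3: filtering.} Let $N$ be a centered normal variable of variance $10\kappa$. Let $x_1=(1-\eta/2)\kappa$ and $\chi(x)=\pr(x+N\leq x_1)$. For every $y>0$, Fourier inversion gives
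\[
\chi(x)=\frac1{2\pi}\int_\RR\frac{e^{iu(x_1-x)-5\kappa u^2}}{iu}\,dr,\qquad u=r-iy .
\]
Take $y=\eta/36$. Since $\psi$ is in the domain of $e^{-yZ}$, we may substitute $Z$ for $x$ and apply both sides to $\psi$. By \eqref{quad},
\begin{align*}
\|X\chi(Z)\psi\|&\leq\frac1{2\pi y}\int_\RR\exp\big[-\eta\kappa y/2+9\kappa y^2-\kappa r^2\big]\,dr\\
&=\frac{18}{\eta\sqrt{\pi\kappa}}\,e^{-\eta^2\kappa/144}\leq e^{-\eta^2\kappa/144}.
\end{align*}

For $x\leq(1-\eta)\kappa$ we have $1-\chi(x)\leq\pr(N>\eta\kappa/2)\leq e^{-\eta^2\kappa/80}$. Let $p=\pr(W>(1-\eta)\ell/\beta_t)$, which is the weight that $\psi$ gives to $\{Z>(1-\eta)\kappa\}$. Then
\[
\|X\psi\|\leq\|(1-\chi(Z))\psi\|+\|X\chi(Z)\psi\|\leq\sqrt p+2e^{-\eta^2\kappa/144}.
\]
The last term is less than one, so squaring gives $\|X\psi\|^2\leq p+6e^{-\eta^2\kappa/144}$. Finally, $288\pi<1000$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
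Given the message $m$ and the time $\nu$, the event $\Ss_t$ corresponds to the operator
\[
P_{m,\nu}=F_m(\nu+t)-F_m(\nu)\in\Rc_{\nu+t}.
\]
The function $\mu(s)=\sum_m\omega(F_m(s))$ is nondecreasing with values in $[0,1]$. Hence $\int_0^A(\mu(\nu+t)-\mu(\nu))\,d\nu\leq t$. The average of $\omega(P_{m,\nu})$ over $m$ and $\nu$ is therefore at most
\[
\frac{\min\{1,t/A\}}{M}\leq2e^{-L_t}.
\]
By Markov's inequality, $\omega(P_{m,\nu})\leq e^{-(1-\eta)L_t}$ except on a set of pairs $(m,\nu)$ of probability at most $2e^{-\eta L_t}$. For each remaining pair, apply Lemma \ref{key} to $V_m$ and $\sigma_{-\nu}(P_{m,\nu})\in\Rc_t$, with $\ell=(1-\eta)L_t$. Averaging, and using $(1-\eta)^2\geq1-2\eta$ and $1-\eta\geq1/2$, gives the claim.
\end{proof}

We turn to the direct part. The first lemma describes the receiver's clock. It is a form of the Unruh effect \cite{Unr,BY}, and a proof is given in the Appendix.

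\begin{lem}[change of clock]\label{clock}
For every $t_0$ there is a smooth increasing bijection $x:(-\infty,t_0)\to\RR$ with $x'(t)=1/\beta_{t_0-t}$ and the following property. The fields $\tilde\Phi(\varphi)=\Phi(\varphi\circ x)$, for $\varphi\in C_c^\infty(\RR)$, have the commutators and the idle covariance \eqref{twopoint} of an optical line at inverse temperature $1$.
\end{lem}

\begin{lem}[pulse]\label{pulse}
For every $t_0>0$ and $\eta>0$ there are a real waveform $f\in C_c^\infty(0,t_0)$ and projections $P_\ell\in\Rc_{t_0}$, for $\ell>0$, such that
\[
\tfrac12\int f'^2\leq\frac{1+\eta}{\beta_{t_0}},\qquad\omega(P_\ell)\leq e^{-\ell},\qquad\lim_{\ell\to\infty}\|(1-P_\ell)\psi_\ell\|=0 ,
\]
where $\psi_\ell=e^{i\sqrt\ell\,\Phi(f)}\Omega$.
\end{lem}

\begin{proof}
Fix a small $\theta>0$ and take the clock $x$ of Lemma \ref{clock}. Let $\xi\ne0$ be a real smooth function with compact support in the interval $x((0,\theta t_0))$. Put $\varphi(v)=\xi(v)\cos(k_1v)$ and $k_0=(1-\theta)k_1$, and let
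\[
n_0=\frac1{2\pi}\int_{k_0}^\infty k\,|\hat\varphi(k)|^2\,dk .
\]
As $k_1\to\infty$, we have $n_0\sim k_1\|\xi\|_2^2/4$ and $\frac12\int\varphi'^2\sim k_1^2\|\xi\|_2^2/4$. Fix $k_1$ so large that $\frac12\int\varphi'^2\leq(1+\theta)k_1n_0$.

Smooth functions of compact support are dense in $L^2((k_0,\infty),k\,dk)$. So we can choose a complex Schwartz function $\gamma$, with $\hat\gamma$ supported in $(k_0,\infty)$, such that
\[
\frac1{2\pi}\int k|\hat\gamma|^2dk=1,\qquad z_0=\frac1{2\pi}\int k\,\overline{\hat\gamma}\,\hat\varphi\,dk\quad\text{satisfies}\quad|z_0|^2\geq(1-\theta)n_0 .
\]
The unitaries $e^{i\tilde\Phi(\cdot)}$ are strongly continuous in the norm $q_1^{1/2}$ \cite[Section 5.2]{BR}. They therefore extend to real Schwartz functions, and the extensions lie in $\Rc_{t_0}$.

Let $a=\tilde\Phi(\gamma)^*$. By Lemma \ref{clock} and \eqref{twopoint},
\[
[a,a^*]=1,\qquad\omega(a^2)=0,\qquad\bar n=\omega(a^*a)=\frac1{2\pi}\int\frac{k|\hat\gamma|^2}{e^k-1}\,dk\leq\frac1{e^{k_0}-1}.
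\]
Thus $a$ is a single mode whose idle state is thermal. Its photon number $a^*a$ is geometric with ratio $\bar n/(1+\bar n)\leq e^{-k_0}$. Let $P_\ell$ be the projection onto $\{a^*a\geq\ell/k_0\}$. Then $P_\ell\in\Rc_{t_0}$ and $\omega(P_\ell)\leq e^{-\ell}$.

Take $f=c\,\varphi\circ x$ with $c^2=(1+\theta)/(k_0|z_0|^2)$. Since $[a,\Phi(f)]=cz_0$, the pulse displaces the mode by $i\sqrt\ell\,cz_0$. In the state $\psi_\ell$, the photon number therefore has mean $(1+\theta)\ell/k_0+\bar n$ and variance $O(\ell)$. Chebyshev's inequality gives $\|(1-P_\ell)\psi_\ell\|\to0$.

On the support of $f$ we have $x'\leq1/\beta_{(1-\theta)t_0}$. Hence
\[
\tfrac12\int f'^2\leq\frac{c^2}{\beta_{(1-\theta)t_0}}\cdot\tfrac12\int\varphi'^2\leq\frac{(1+\theta)^2}{(1-\theta)^2\,\beta_{(1-\theta)t_0}},
\]
and it remains to take $\theta$ small.
\end{proof}

Performing noncommuting tests one after another can destroy the signal before the right test is reached. This difficulty is familiar from the quantum OR problem \cite{HLM}. Operator monotonicity avoids it.

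\begin{lem}[scanning]\label{scan}
Let $t_1<\dots<t_n$, let $P_j\in\Rc_{t_j}$ be projections, and let $\theta>0$. There is a stopping rule that can fire only at the times $t_j$ and has the following properties.
\begin{itemize}
\item[a.] In the idle state, it fires with probability at most $\theta^{-1}\sum_j\omega(P_j)$.
\item[b.] In any state $\psi$ and for any $j$, it has not fired by time $t_j$ with probability at most $\|(1-P_j)\psi\|^2+\theta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S_j=P_1+\dots+P_j$ and $F_j=1-\theta(S_j+\theta)^{-1}\in\Rc_{t_j}$. The inverse reverses the operator order, so $0\leq F_1\leq\dots\leq F_n\leq1$. These operators define the rule.\footnote{It can be carried out sequentially. Put $F_0=0$ and $C_j=(1-F_j)^{1/2}(1-F_{j-1})^{-1/2}$, which is a contraction in $\Rc_{t_j}$. At time $t_j$, make a binary measurement in which the outcome `continue' has Kraus operator $C_j$.} Part a follows from $F_n\leq S_n/\theta$. Part b follows from $1-F_j\leq\theta(P_j+\theta)^{-1}\leq1-P_j+\theta$.
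\end{proof}

We combine Lemmas \ref{pulse} and \ref{scan} as follows. Fix $t_0$, $f$, and $P_\ell$ as in Lemma \ref{pulse}, and call $e^{i\sqrt\ell\,\Phi(f)}$ an \emph{$\ell$-pulse}. The \emph{$\ell$-scan} of an interval $[s,s+B]$ is the rule of Lemma \ref{scan} with $\theta=1/\ell$ and with the tests $\sigma_{t_j-t_0}(P_\ell)$ at the times
\[
t_j=s+j\ell^{-2},\qquad0\leq j\leq\lceil B\ell^2\rceil .
\]
On an idle line it fires with probability at most
\begin{align}\label{fa}
\ell\,(B\ell^2+2)\,e^{-\ell}.
\end{align}

Now suppose that an $\ell$-pulse is sent at a time $\nu$ with
\begin{align}\label{window}
s-\ell^{-2}\leq\nu+t_0\leq s+B .
\end{align}
Then some $t_j$ equals $\nu+t_0+r$ with $0\leq r\leq\ell^{-2}$. The work of the pulse has mean and variance $O(\ell)$, so $\|H\psi_\ell\|=O(\ell)$. Therefore
\[
\|(1-P_\ell)e^{-irH}\psi_\ell\|\leq\|(1-P_\ell)\psi_\ell\|+O(1/\ell).
\]
By Lemma \ref{scan}, the scan fires by time $\nu+t_0+\ell^{-2}$ with probability at least $1-\varepsilon(\ell)$. Here $\varepsilon(\ell)\to0$ as $\ell\to\infty$, and $\varepsilon(\ell)$ does not depend on $s$, $B$, or $\nu$.

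\begin{prop}[Achievability]\label{direct}
Let $\eta\in(0,1/10)$ and $t_0=(1-\eta)d$. There are $d'<d$ and a coding strategy on $O(L)$ optical lines such that $\pr(\Ss_{d'})\to1$ and
\[
E\leq\frac{(1+\eta)(1+2\eta)}{1-5\eta}\cdot\frac{L}{\beta_{t_0}}+O(1).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{pulse} with these values of $t_0$ and $\eta$. Fix a constant $\ell_1$ so large that
\[
d'=t_0+\ell_1^{-2}<d,\qquad\varepsilon(\ell_1)\leq\eta,\qquad\eta\ell_1\geq\ln2,\qquad\ell_1(t_0\ell_1^2+2)\leq e^{\eta\ell_1}.
\]
Put
\[
\ell_0=\ln(1+A/d)+\eta L,\qquad n=\Big\lceil\frac{\ln M+\eta L}{(1-5\eta)\ell_1}\Big\rceil,\qquad Q=\big\lceil(2e^{\ell_1})^{1/\eta}\big\rceil .
\]

\emph{Codebook.} A word of length $n$ over $Q$ letters agrees in more than $\eta n$ places with at most $2^nQ^{(1-\eta)n}$ words. Greedy selection therefore gives at least $(Q^\eta/2)^n\geq e^{\ell_1n}\geq M$ words, any two of which agree in at most $\eta n$ places.

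Take one data line for each pair of a position and a letter. Each message then owns $n$ of the $Qn=O(L)$ data lines, and two messages share at most $\eta n$ lines. The transmitter sends an $\ell_1$-pulse on each line of its message, and an $\ell_0$-pulse on one further line, the synchronization line. By \eqref{work}, the energy is at most $(\ell_0+n\ell_1)(1+\eta)/\beta_{t_0}$. This gives the stated bound.

\emph{Detection.} The receiver runs the $\ell_0$-scan of $[t_0,t_0+A]$ on the synchronization line. Let $\tau_0$ be the time at which it fires. By causality, the probability that $\tau_0\leq\nu$ is the same as on an idle line. By \eqref{fa}, it is $O(L^3e^{-\eta L})$. Condition \eqref{window} holds for every $\nu\in[0,A]$, and $\ell_0\to\infty$. So with probability tending to one,
\begin{align}\label{good}
\nu<\tau_0\leq\nu+t_0+\ell_1^{-2}.
\end{align}

\emph{Isolation.} At time $\tau_0$ the receiver starts the $\ell_1$-scan of $[\tau_0,\tau_0+t_0]$ on every data line. It stops as soon as at least $(1-2\eta)n$ lines of some message have fired, and declares that message. Ties are broken arbitrarily.

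Condition on the message, on $\nu$, and on a value of $\tau_0$ that satisfies \eqref{good}. Then \eqref{window} holds for these scans. They act on different tensor factors of a product state, so their outcomes are independent.

Each line of the sent message fires by time $\nu+d'$ with probability at least $1-\eta$. Since $n\to\infty$, at least $(1-2\eta)n$ of them do so with probability tending to one.

Each idle line fires with probability at most $e^{-(1-\eta)\ell_1}$, by \eqref{fa}. A wrong message can reach the threshold only if at least $(1-3\eta)n$ of its idle lines fire. The probability that this happens for some wrong message is at most
\[
M\,2^n\,e^{-(1-\eta)(1-3\eta)n\ell_1}\leq Me^{-(1-5\eta)n\ell_1}\leq e^{-\eta L}.
\]
Hence $\pr(\Ss_{d'})\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part a follows from Proposition \ref{converse} with $t=d$. Part b, and with it the bound $\mathsf{e}(d)\leq1/\beta_d$, follows from Proposition \ref{direct} with small $\eta$.

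For the lower bound, note that a decision made by time $\nu$ is independent of the message, by causality. As $M\geq2$, such a decision is wrong at least as often as it is right. Hence, for every $t>0$,
\begin{align}\label{early}
\pr(\tau\leq\nu+t)\leq2\pr(\E)+\pr(\Ss_t).
\end{align}
A reliable strategy that meets the deadline thus has $\pr(\Ss_d)\to1$. By Proposition \ref{converse}, $\pr(W>(1-2\eta)L/\beta_d)\to1$ for every $\eta\in(0,1/2)$. Together with \eqref{neg}, this gives $\liminf E/L\geq1/\beta_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
\emph{Lower bound.} Let $\Delta=(\tau-\nu)^+$ and $h(t)=1/\beta_t$, with $h(0)=\infty$. The function $h$ is continuous, strictly decreasing, and convex on $(0,\infty)$. Indeed, it equals $\beta^{-1}\sum_{j\geq0}e^{-2\pi jt/\beta}$ if $\beta<\infty$, and $1/(2\pi t)$ otherwise.

Consider a reliable strategy with $\ex\Delta\leq d$. Fix $n>1$ and $\eta\in(0,1/2)$, and put $L'=(1-2\eta)(L-\ln n)$. For $t\leq nd$ we have $L_t\geq L-\ln n$. So Proposition \ref{converse} and \eqref{early} give
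\[
\pr\big(W>L'h(t)\big)\geq\pr(\Delta\leq t)-\epsilon\qquad(0<t\leq nd),
\]
where $\epsilon\to0$ as $L\to\infty$, uniformly in $t$.

For $h(nd)\leq v\leq h(d/n)$, this says that $\pr(W>L'v)\geq\pr(h(\Delta)\geq v)-\epsilon$. For $0\leq v<h(nd)$, the case $t=nd$ and Markov's inequality give $\pr(W>L'v)\geq1-1/n-\epsilon$. Integrating over $v\in[0,h(d/n)]$, we get
\[
\frac{\ex W^+}{L'}\geq\ex\min\{h(\Delta),h(d/n)\}-\frac{h(nd)}n-\epsilon\,h(d/n).
\]
The minimum is at least $h(\Delta+d/n)$. By Jensen's inequality, its mean is at least $h(d+d/n)$. Let $L\to\infty$, then $n\to\infty$ and $\eta\to0$. With \eqref{neg}, this yields $\liminf E/L\geq h(d)$.

\emph{Upper bound.} We add one line to the strategy of Proposition \ref{direct}. Fix once and for all real functions $g\in C_c^\infty(1/4,1/2)$ with $\int g=1$, and $f\in C_c^\infty(0,1)$ with $f'=-1$ on $[1/4,3/4]$. For a constant $T\geq d$, let $g_T(t)=g(t/T)$ and $f_T(t)=f(t/T)$. Since $k\coth(\beta k/2)\leq k+2/\beta$,
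\[
q_\beta(g_T)\leq q_\infty(g)+\|g\|_2^2\,T/\beta .
\]
Put $\Lambda=\ln(1+A/d)+\ln L$ and $b^2=24\Lambda\,q_\beta(g_T)$. On the new line the transmitter sends $e^{ib\Phi(f_T)}$. By \eqref{work}, this costs at most $C\Lambda(1/T+1/\beta)$, where $C$ depends only on $f$ and $g$.

For $0\leq j\leq\lceil4A/T\rceil$, let $P_j\in\Rc_{jT/4+T/2}$ be the projection onto
\[
\big\{\Phi\big(g_T(\cdot-jT/4)\big)\geq b/2\big\}.
\]
There are at most $4e^\Lambda$ such tests. On an idle line, each tested field is a centered normal variable, so $\omega(P_j)\leq e^{-3\Lambda}$. If the pulse is sent at time $\nu$ and $j=\lceil4\nu/T\rceil$, the commutation relation shows that the mean of the $j$th field is shifted by exactly $b$. That test then fails with probability at most $e^{-3\Lambda}$.

Apply Lemma \ref{scan} with $\theta=e^{-\Lambda}$, and let $\tau_1$ be the firing time. Then
\[
\pr(\tau_1\leq\nu)\leq4e^{-\Lambda},\qquad\pr(\tau_1>\nu+T)\leq2e^{-\Lambda}.
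\]

The receiver follows the decoder of Proposition \ref{direct}. If it is still undecided at time $\min\{\tau_1,A+T\}+d$, it stops and declares message $1$. When $\tau_1>\nu$, this forced stop comes after $\nu+d'$. So we still have $\pr(\Ss_{d'})\to1$. Since $Ae^{-\Lambda}\leq d/L$,
\[
\ex(\tau-\nu)^+\leq d'+o(1)\,(T+d)+2e^{-\Lambda}(A+T+d)=d'+o(1),
\]
which is below $d$ for large $L$. The new line adds at most $C\rho\,(1/T+1/\beta)$ to $\limsup E/L$. Letting $T\to\infty$ and $\eta\to0$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{concl}

We found the least energy with which a message can be delivered within a deadline, at an unknown time, over any one-way medium in equilibrium. The answer depends only on the temperature and the deadline. At zero temperature it also gives the exact tradeoff between rate and asynchronism for the expected reaction delay.

Several questions remain. The first is the value of $\bar{\mathsf{e}}(d)$ at positive temperature under strong asynchronism, where Theorem \ref{mean} leaves a gap. Our results optimize over the medium, and they do not determine the function $\alpha(R,Q)$ of \cite{TCW} for a prescribed channel $Q$.

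A second question is the tradeoff on a fixed number of lines. The detection step of our scheme needs only one line. The message size that one line can carry, however, is known to grow only as the square root of the energy \cite{Pen,BS}. We expect a curved boundary between rate and asynchronism in that regime.

Finally, the converse uses the absence of feedback in Step 1 of Lemma \ref{key}. A receiver that can act on the transmitter can also supply it with energy. A two-way version of Theorem \ref{main} would have to count the work done at both ends.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{clock}]
For $t<t_0$, define $x$ by
\[
e^{-2\pi x(t)}=e^{2\pi(t_0-t)/\beta}-1\quad(\beta<\infty),\qquad e^{-2\pi x(t)}=t_0-t\quad(\beta=\infty).
\]
This is a smooth increasing bijection onto $\RR$, and differentiation gives $x'(t)=1/\beta_{t_0-t}$. The integral $\int fg'$ is unchanged by an increasing change of variable, so the commutators agree. By polarization, it remains to show that $q_\beta(\varphi\circ x)=q_1(\varphi)$ for real $\varphi$.

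Let $D_\beta(v)=\sinh(\pi v/\beta)$ for $\beta<\infty$, and let $D_\infty(v)=v$. The derivative of $\ln|D_\beta|$, taken as a principal value, has Fourier transform $i\pi\coth(\beta k/2)$. By Parseval's identity,
\begin{align}\label{logform}
q_\beta(f)=-\frac1{2\pi}\iint f'(t)f'(s)\ln|D_\beta(t-s)|\,dt\,ds .
\end{align}

We have
\[
2\sinh\big(\pi(x(t)-x(s))\big)=e^{\pi x(t)}e^{\pi x(s)}\big(e^{-2\pi x(s)}-e^{-2\pi x(t)}\big).
\]
The last factor equals $2e^{\pi(t_0-t)/\beta}e^{\pi(t_0-s)/\beta}D_\beta(t-s)$ if $\beta<\infty$, and $D_\infty(t-s)$ otherwise. Hence
\[
\ln|D_1(x(t)-x(s))|-\ln|D_\beta(t-s)|
\]
is the sum of a function of $t$ and a function of $s$. Such terms contribute nothing to \eqref{logform}, because $\int f'=0$. Changing variables in \eqref{logform} with $f=\varphi\circ x$ now gives $q_\beta(f)=q_1(\varphi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bek} J.~D. Bekenstein, \emph{Energy cost of information transfer}, Phys. Rev. Lett. \textbf{46} (1981), 623--626.

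\bibitem{BS} J.~D. Bekenstein and M.~Schiffer, \emph{Quantum limitations on the storage and transmission of information}, Int. J. Mod. Phys. C \textbf{1} (1990), 355--422.

\bibitem{BY} H.~J. Borchers and J.~Yngvason, \emph{Modular groups of quantum fields in thermal states}, J. Math. Phys. \textbf{40} (1999), 601--624.

\bibitem{Bou} R.~Bousso, \emph{Universal limit on communication}, Phys. Rev. Lett. \textbf{119} (2017), 140501.

\bibitem{BR} O.~Bratteli and D.~W. Robinson, \emph{Operator algebras and quantum statistical mechanics}, vols. 1 and 2, 2nd ed., Springer, 1987 and 1997.

\bibitem{Bre} H.~J. Bremermann, \emph{Quantum noise and information}, Proc. Fifth Berkeley Symp. Math. Statist. Probab., vol.~4, 1967, pp.~15--20.

\bibitem{Cas} H.~Casini, \emph{Relative entropy and the Bekenstein bound}, Class. Quantum Grav. \textbf{25} (2008), 205021.

\bibitem{CF} F.~Ceyhan and T.~Faulkner, \emph{Recovering the QNEC from the ANEC}, Comm. Math. Phys. \textbf{377} (2020), 999--1045.

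\bibitem{CTT} V.~Chandar, A.~Tchamkerten, and D.~Tse, \emph{Asynchronous capacity per unit cost}, IEEE Trans. Inform. Th. \textbf{59} (2013), 1213--1226.

\bibitem{FC} R.~Falcone and C.~Conti, \emph{An inequality for relativistic local quantum measurements}, arXiv:2509.11599, 2025.

\bibitem{FHC} M.~Fanizza, C.~Hirche, and J.~Calsamiglia, \emph{Ultimate limits for quickest quantum change-point detection}, Phys. Rev. Lett. \textbf{131} (2023), 020602.

\bibitem{HLM} A.~W. Harrow, C.~Y.-Y. Lin, and A.~Montanaro, \emph{Sequential measurements, disturbance and property testing}, Proc. ACM-SIAM Symp. Discrete Algorithms, 2017, pp.~1598--1611.

\bibitem{HW} P.~Hayden and J.~Wang, \emph{What exactly does Bekenstein bound?}, arXiv:2309.07436, 2023.

\bibitem{Lan} R.~Landauer, \emph{Minimal energy requirements in communication}, Science \textbf{272} (1996), 1914--1918.

\bibitem{Lon} R.~Longo, \emph{A Bekenstein-type bound in QFT}, arXiv:2409.14408, 2024.

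\bibitem{MSS} J.~Maldacena, S.~H. Shenker, and D.~Stanford, \emph{A bound on chaos}, J. High Energy Phys. \textbf{2016} (2016), no.~8, 106.

\bibitem{Pen} J.~B. Pendry, \emph{Quantum limits to the flow of information and entropy}, J. Phys. A \textbf{16} (1983), 2161--2171.

\bibitem{Pol} Y.~Polyanskiy, \emph{Asynchronous communication: exact synchronization, universality, and dispersion}, IEEE Trans. Inform. Th. \textbf{59} (2013), 1256--1270.

\bibitem{Sha} C.~E. Shannon, \emph{Communication in the presence of noise}, Proc. IRE \textbf{37} (1949), 10--21.

\bibitem{TLH} P.~Talkner, E.~Lutz, and P.~H\"anggi, \emph{Fluctuation theorems: work is not an observable}, Phys. Rev. E \textbf{75} (2007), 050102.

\bibitem{TCW} A.~Tchamkerten, V.~Chandar, and G.~W. Wornell, \emph{Communication under strong asynchronism}, IEEE Trans. Inform. Th. \textbf{55} (2009), 4508--4528; arXiv:0707.4656.

\bibitem{TCW2} A.~Tchamkerten, V.~Chandar, and G.~W. Wornell, \emph{Asynchronous communication: capacity bounds and suboptimality of training}, IEEE Trans. Inform. Th. \textbf{59} (2013), 1227--1255.

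\bibitem{Unr} W.~G. Unruh, \emph{Notes on black-hole evaporation}, Phys. Rev. D \textbf{14} (1976), 870--892.

\end{thebibliography}

\end{document}
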